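\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\lpopt}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\LG}{\mathrm{LARGE}}
\newcommand{\SM}{\mathrm{SMALL}}

\title{Approximating Flexible Graph Connectivity\\ via One Round of Independent Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(p,q)$-Flex-SNDP problem asks for a cheapest subgraph in which given
terminal pairs stay $p$-edge-connected when any $q$ unsafe edges fail. Chekuri
and Jain \cite{CJ22b} obtained an LP-based $O(q(p+q)^3\log^7 n)$-approximation
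in expected $n^{O(q)}$ time, using augmentation, R\"acke trees and group Steiner
tree rounding. We give a short proof of their theorem, with the ratio improved
to $O((p+q)\log^2 n)$. The algorithm samples edges independently according to
the LP solution. It then joins the ends of each sampled edge, and each terminal
pair, along a random tree embedding of the cost metric. A parity argument reduces
feasibility to $n^{O(p+q)}$ cuts that do not depend on the sample, and a
Chernoff bound handles each of them.
\end{abstract}

\section{Introduction}

In the edge-connectivity Survivable Network Design Problem (EC-SNDP), one buys a
cheapest set of edges that provides a prescribed number of edge-disjoint paths
between each of several terminal pairs. Jain's iterated rounding algorithm
\cite{Jain01} approximates it within a factor of $2$. This problem treats all
edges as equally prone to failure. Flexible graph connectivity, which originates
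in work of Adjiashvili \cite{Adj13}, allows only some of them to fail.

An instance of Flex-SNDP consists of an undirected graph $G=(V,E)$ on $n$
vertices, costs $c:E\to\mathbb{Q}_{\ge0}$, a set $\calU\subseteq E$ of
\emph{unsafe} edges, and terminal pairs $(s_i,t_i)$, $i\in[k]$, with integer
requirements $p_i\ge1$ and $q_i\ge0$. A set $H\subseteq E$ is \emph{feasible}
if, for every $i$ and every $B\subseteq\calU$ with $|B|\le q_i$, there are $p_i$
edge-disjoint $s_i$-$t_i$ paths in $H\setminus B$. We assume that $E$ is feasible
and seek a feasible set of minimum cost. In $(p,q)$-Flex-SNDP every requirement
equals $(p,q)$. The case $q=0$ is an instance of EC-SNDP, so the interest is in
$q\ge1$.

When all pairs of vertices are terminal pairs, Boyd et al.\ \cite{BCHI} gave an
$O(q\log n)$-approximation, which Ibrahimpur and V\'egh \cite{IV25} improved to
$O(\log n)$. For arbitrary pairs, Chekuri and Jain \cite{CJ22b} gave an LP-based
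$O(q(p+q)^3\log^7n)$-approximation with expected running time $n^{O(q)}$. They
raise the fault tolerance in $q$ augmentation stages. Each stage follows Chen et
al.\ \cite{CLLZ22} in combining R\"acke trees \cite{Racke08} with group Steiner
tree rounding \cite{GKR00}. Chekuri and Jain later found a second approach
\cite{CJ24}, which reduces each stage to Hitting Set using ideas of Gupta,
Krishnaswamy and Ravi \cite{GKR12}. It has the better ratio
$\tilde O(q(p+q)\log^2n)$, but it takes $n^{O(p+q)}$ time and its guarantee is
not stated relative to the LP.

\paragraph{Contribution:} We show that the natural cut relaxation can be rounded
in a single step, with no augmentation. Let $\lpopt$ denote the optimum value of
this relaxation, which is defined in Section~\ref{sec:lp}. Running times omit
factors polynomial in the input size.

\begin{theorem}\label{thm:main}
Consider instances of Flex-SNDP with $p_i\le p$ and $q_i\le q$ for all $i$. There
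is a randomized algorithm with expected running time $n^{O(q)}$ that always
returns a feasible solution of cost $O((p+q)\log^2n)\cdot\lpopt$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of \cite{CJ22b}, including its
running time, its integrality gap bound, and its extension to requirements
dominated by $(p,q)$. The R\"acke tree method also applies to the group version
of the problem \cite{CJ24}, about which we make no claim.
\end{remark}

Apart from Menger's theorem, the ellipsoid method and a Chernoff bound, the proof
uses only the standard embedding of a metric into a random tree
(Theorem~\ref{thm:frt}).

\subsection{Technical Overview}

Scale an optimal LP solution by $\Theta((p+q)\log n)$ and sample a set $R$ of
edges independently. Any one cut then has enough edges of $R$, except with
probability $n^{-2(p+q)}$. The obstacle is that there are too many cuts for a
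union bound.

To see how a tree helps, suppose first that we add a spanning tree $T$ of $G$ to
$R$. A cut that contains $p+q$ edges of $T$ needs nothing more. A cut is
determined by its tree edges, so at most $n^{p+q}$ cuts remain, and the union
bound shows that $T\cup R$ is likely to be feasible. The whole tree may be too
expensive. However, a bridge of $T\cup R$ that separates no terminal pair can be
discarded. Each remaining tree edge lies on the tree path of a terminal pair or
of a sampled edge, and the LP pays for these paths if $T$ has low stretch.

We carry out this plan with an ordinary metric tree embedding \cite{FRT04}, a
lighter tool than a low-stretch spanning tree \cite{AN19}. A tree edge now stands
for a path in $G$, and these paths may overlap. This does no harm, because the
only fact we need is that a walk crosses a cut an odd number of times exactly
when the cut separates its ends.

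Several ingredients come from earlier work. Buying tree paths and fundamental
cycles of a low-stretch spanning tree is the idea of \cite{GKR12}, brought to
flexible connectivity in \cite{CJ24}. The closest precedent for our counting step
is the work of Hajiaghayi and Seddighin \cite{HS26} on online EC-SNDP. They define
cuts by parity along a spanning tree, which they call parity shores, and take a
union bound over these cuts to analyze an online covering process. The cuts in
Section~\ref{sec:parity} extend theirs to trees that are not subgraphs of $G$.
Our analysis of a single cut is the usual one for independent rounding with
knapsack cover inequalities \cite{CCKK15,IV25}. What we add is
Lemma~\ref{lem:parity}, which lets one sample and one metric tree replace all the
augmentation stages.

\paragraph{Organization:} The relaxation and the tree embedding are recalled in
Section~\ref{sec:prelim}. We state the algorithm in Section~\ref{sec:algo} and
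prove Theorem~\ref{thm:main} in Section~\ref{sec:analysis}.

\section{Preliminaries, Cut LP, and Background}\label{sec:prelim}

We allow parallel edges. We assume that $n\ge2$ and that $G$ is connected, since
components can be treated separately. A cut $S\subseteq V$ \emph{separates} two
vertices if it contains exactly one of them. For $A\subseteq E$, let
$\delta_A(S)$ be the set of edges of $A$ whose ends are separated by $S$, and let
$\delta(S)=\delta_E(S)$. We say that $A$ \emph{satisfies} $S$ if
\[
 |\delta_A(S)\setminus B|\ge p_i
 \quad\text{whenever $S$ separates $(s_i,t_i)$, $B\subseteq\calU$ and $|B|\le q_i$.}
\]
By Menger's theorem, $A$ is feasible if and only if it satisfies every cut. Note
that $A$ satisfies $S$ whenever $|\delta_A(S)|\ge p+q$.

\subsection{LP Relaxation}\label{sec:lp}

Writing $x(A)=\sum_{e\in A}x_e$, we relax the cut condition as follows.
\begin{align*}
 \min\ \sum_{e\in E}c(e)x_e& &&\textbf{Cut-LP}\\
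 \text{subject to}\quad x(\delta(S)\setminus B)&\ge p_i
   &&i\in[k],\ S\text{ separates }(s_i,t_i),\ B\subseteq\calU,\ |B|\le q_i\\
 x_e&\in[0,1] &&e\in E
\end{align*}
The relaxation of Chekuri and Jain \cite{CJ22a,CJ24} consists of these
constraints and one further family. Our bound on the integrality gap therefore
holds for it too. The following separation procedure is essentially theirs.

\begin{claim}\label{claim:lp}
In $n^{O(q)}$ time one can solve Cut-LP, and one can test whether a given set
$H\subseteq E$ is feasible.
\end{claim}
\begin{proof}
Given $x\in[0,1]^E$, the constraints for a fixed $i$ and $B$ are checked by one
minimum $s_i$-$t_i$ cut computation in $G-B$ with capacities $x$. Among parallel
unsafe edges, it suffices to put those with the largest $x$-values in $B$. Thus
$B$ is specified by a multiset of at most $q$ vertex pairs, and there are at most
$n^{2q}$ sets to try. This is a separation oracle, so the ellipsoid method solves
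the LP. Applied to the indicator vector of $H$, the oracle tests feasibility.
\end{proof}

\subsection{Metric Tree Embeddings}

Let $d$ be the shortest-path distance in $G$ under the costs $c$. Let $T$ be a
tree with vertex set $V$, not necessarily a subgraph of $G$. For each edge $f=ab$
of $T$, fix a simple shortest $a$-$b$ path $P_f$ in $G$. We write $T[u,v]$ for
the $u$-$v$ path in $T$, and set $d_T(u,v)=\sum_{f\in T[u,v]}c(P_f)$.

\begin{theorem}[\cite{FRT04,Gupta01}]\label{thm:frt}
One can sample in polynomial time a tree $T$ with vertex set $V$ such that
$\E[d_T(u,v)]\le\alpha\, d(u,v)$ for all $u,v\in V$, where $\alpha=O(\log n)$.
\end{theorem}

This is the embedding of Fakcharoenphol, Rao and Talwar \cite{FRT04}, with its
auxiliary vertices removed at a constant-factor loss \cite{Gupta01}. The
resulting tree dominates $d$, so resetting the length of each edge $ab$ to
$d(a,b)$ only shortens its paths. Vertices at distance zero are identified
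beforehand and reattached by edges of length zero.

\section{Rounding Algorithm}\label{sec:algo}

Let $\lambda=16(p+q)\lceil\log_2n\rceil$. The algorithm makes two independent
random choices, a tree $T$ and an edge set $R$. Call a pair of vertices
\emph{linked} if it is a terminal pair or the pair of ends of an edge of $R$.

\begin{algorithm}[H]
\caption{Rounding an optimal solution $x$ of Cut-LP}\label{alg:round}
\begin{algorithmic}
\State $T\gets$ a random tree from Theorem~\ref{thm:frt}
\State $R\gets$ each $e\in E$ independently with probability $\min\{1,\lambda x_e\}$
\State $H\gets R$
\For{each linked pair $(u,v)$ and each edge $f$ of $T[u,v]$}
  \State $H\gets H\cup P_f$
\EndFor
\State \Return $H$
\end{algorithmic}
\end{algorithm}

\section{Analysis}\label{sec:analysis}

We begin with a single cut. We use the Chernoff bound
$\Pr[X\le\mu/2]\le e^{-\mu/8}$ for a sum $X$ of independent $0/1$ random
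variables with mean $\mu$.

\begin{lemma}\label{lem:onecut}
For each fixed $S\subseteq V$, the probability that $R$ does not satisfy $S$ is
at most $n^{-2(p+q)}$.
\end{lemma}
\begin{proof}
Let $\LG=\{e\in E:\lambda x_e\ge1\}$ and $\SM=E\setminus\LG$. Since
$\LG\subseteq R$, we may assume that $\LG$ does not satisfy $S$. Then
$|\delta_{\LG}(S)\setminus B|\le p_i-1$ for some pair $(s_i,t_i)$ separated by
$S$ and some $B\subseteq\calU$ with $|B|\le q_i$. The LP constraint for $i,S,B$,
together with $x\le1$, gives $x(\delta_{\SM}(S))\ge p_i-(p_i-1)=1$. Hence
$X=|R\cap\delta_{\SM}(S)|$ has mean $\mu\ge\lambda$. If $R$ does not satisfy $S$,
then $X<p+q\le\mu/2$. This has probability at most
$e^{-\lambda/8}\le n^{-2(p+q)}$.
\end{proof}

\subsection{Parity Cuts}\label{sec:parity}

Fix $T$ and a root $r\in V$, and let $D=\bigcup_{f\in T}P_f\subseteq E$.
Concatenating the paths $P_f$ along $T[u,v]$ gives a $u$-$v$ walk $W(u,v)$ in
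$G$. For $F\subseteq D$, the number of steps of this walk on edges of $F$ is
\[
 w_F(u,v)=\sum_{f\in T[u,v]}|P_f\cap F|.
\]
Define the \emph{parity cut} $S_F=\{v\in V: w_F(r,v)\text{ is odd}\}$. The sum
$w_F(r,u)+w_F(r,v)$ counts each edge of $T[u,v]$ once and every other tree edge
zero times or twice. Therefore
\begin{equation}\label{eq:parity}
 S_F\text{ separates $u$ and $v$}\iff w_F(u,v)\text{ is odd}.
\end{equation}
The parity cuts depend on $T$ but not on $R$. The next lemma says that they are
the only cuts we need to check.

\begin{lemma}\label{lem:parity}
If $R$ satisfies $S_F$ for every $F\subseteq D$ with $|F|<p+q$, then $H$ is
feasible.
\end{lemma}
\begin{proof}
Suppose that $H$ does not satisfy some cut $S$. Then $|\delta_H(S)|<p+q$, so the
set $F=\delta_H(S)\cap D$ also has fewer than $p+q$ edges.

Let $(u,v)$ be a linked pair. All edges of $W(u,v)$ lie in $H\cap D$, so a step
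of this walk crosses $S$ exactly when it uses an edge of $F$. Thus $S$ separates
$u$ and $v$ if and only if $w_F(u,v)$ is odd. By \eqref{eq:parity}, the cuts $S$
and $S_F$ separate the same linked pairs.

In other words, $S$ and $S_F$ separate the same terminal pairs, and
$\delta_R(S_F)=\delta_R(S)$. Since $R\subseteq H$ does not satisfy $S$, it does
not satisfy $S_F$ either, contrary to the hypothesis.
\end{proof}

\subsection{Correctness and Cost}

\begin{lemma}\label{lem:correct}
The output $H$ is feasible with probability at least $3/4$.
\end{lemma}
\begin{proof}
Condition on $T$; this does not change the distribution of $R$. The set $D$ is a
union of $n-1$ simple paths, so $|D|<n^2$. It therefore has at most
$(|D|+1)^{p+q-1}\le n^{2(p+q-1)}$ subsets $F$ with $|F|<p+q$. By
Lemma~\ref{lem:onecut} and the union bound, $R$ satisfies all the corresponding
cuts $S_F$ except with probability $n^{-2}\le1/4$. Now apply
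Lemma~\ref{lem:parity}.
\end{proof}

\begin{lemma}\label{lem:cost}
$\E[c(H)]\le\lambda(1+\alpha)\cdot\lpopt$.
\end{lemma}
\begin{proof}
Condition on $T$. For an edge $f$ of $T$, let $C_f$ be the vertex set of one
component of $T-f$. Then $f\in T[u,v]$ exactly when $C_f$ separates $u$ and $v$.
We claim that the algorithm adds $P_f$ with probability at most
$\lambda\,x(\delta(C_f))$. If $C_f$ separates a terminal pair, this holds because
the LP forces $x(\delta(C_f))\ge1$. Otherwise $P_f$ is added only if $R$ contains
an edge of $\delta(C_f)$, and the claim follows from the union bound. Hence
\[
 \E[c(H)\mid T]\le\lambda\sum_{e\in E}c(e)x_e+\lambda\sum_{f\in T}c(P_f)\,x(\delta(C_f))
 =\lambda\sum_{e=uv\in E}x_e\bigl(c(e)+d_T(u,v)\bigr).
\]
Finally, $\E[d_T(u,v)]\le\alpha\,d(u,v)\le\alpha\,c(e)$ for each edge $e=uv$, by
Theorem~\ref{thm:frt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
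Solve Cut-LP, and repeat Algorithm~\ref{alg:round} until its output is feasible
and costs at most $4\lambda(1+\alpha)\cdot\lpopt=O((p+q)\log^2n)\cdot\lpopt$. By
Lemma~\ref{lem:correct}, Lemma~\ref{lem:cost} and Markov's inequality, each trial
succeeds with probability at least $1/2$. So we expect at most two trials. By
Claim~\ref{claim:lp}, solving the LP and testing a trial each take $n^{O(q)}$
time.
\end{proof}

\end{document}
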